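\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Dilations of non-dissipative operators]{Dilations of non-dissipative operators: the Lagrange identity in Krein spaces and the optimal growth exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
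Brown, Marletta, Naboko and Wood constructed the minimal selfadjoint dilation of a maximal dissipative operator from a Lagrange identity. We extend their theorem to every closed densely defined operator $A$, with no assumption on its numerical range or resolvent set. The dilation then acts in a Krein space.

We also give a necessary and sufficient condition for the semigroup $T(t)=e^{itA}$ to dilate to a strongly continuous unitary group in a Krein space. The condition holds whenever $\|T(t)\|\le 1+C|\log t|^{-p}$ near $t=0$ with $p>2$. It can fail for $p=2$, even when $T$ is similar to a selfadjoint contraction semigroup.
\end{abstract}
\maketitle

\section{Introduction}

A linear system which only loses energy can be embedded in one which conserves it. In operator terms this is Sz.-Nagy's theorem \cite{SF}: a maximal dissipative operator $A$ in a Hilbert space $H$ has a selfadjoint dilation $\cL$, which satisfies
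\begin{align}
P_H(\cL-\la)^{-1}|_H&=(A-\la)^{-1},\quad \la\in\C^-,\label{res}\\
P_He^{it\cL}|_H&=e^{itA},\quad t\ge0.\label{sem}
\end{align}
Functional models and Lax--Phillips scattering theory both start from this fact. Brown, Marletta, Naboko and Wood \cite[Theorem 7.4]{BMNW} showed that the minimal dilation can be written down from any factorisation of the imaginary parts of $A$ and $A^*$ in a Lagrange identity, so that no operator square root has to be computed. Their spectral form of the model followed in \cite{BMNW2}.

If the system can also gain energy, the dilation has to act in a Krein space. Properties \eqref{res} and \eqref{sem} then have separate histories. Following Davis's $J$-unitary dilation \cite{Da1}, dilations in the sense of \eqref{res} were constructed by Kuzhel \cite{Kuz}, Kudryashov \cite{Kud} and Tretyakov \cite{Tr1,Tr2}. These constructions require a point of $\rho(A)$ and are built from the resolvent at that point.

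Dilations in the sense of \eqref{sem} were obtained by Davis \cite{Da2} for bounded generators, by McEnnis \cite{Mc} for generators with numerical range in a sector, and by Marcantognini \cite[Theorem 3.4]{Ma} for holomorphic quasi-contractive semigroups. In each case $T(t)=e^{itA}$ satisfies $\|T(t)\|\le1+O(t)$. A further extension, stated as \cite[Theorem 3.5]{Ma}, is contradicted by Example \ref{ex:sharp} below.

Our aim is to find how far each of the two properties extends. For \eqref{res} no hypothesis is needed. The theorem of \cite{BMNW} holds for every closed densely defined operator, and the operator $\Gamma$ in the Lagrange identity can still be prescribed (Theorem \ref{thm:dil}). The resulting $\cL$ generates a group exactly when the characteristic function is bounded on a half-plane (Theorem \ref{thm:group}).

For \eqref{sem} there is an obstruction. We characterise the semigroups which have any unitary dilation by an inequality involving only small times (Theorem \ref{thm:crit}). Our main estimate then shows that a dilation exists as soon as
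\begin{equation}\label{growth}
\|T(t)\|\le 1+C|\log t|^{-p}\quad\text{for small }t>0
\end{equation}
with some $p>2$ (Theorem \ref{thm:main}). No holomorphy is assumed. The statement is false for $p=2$ (Example \ref{ex:sharp}), so this range of exponents is optimal.

Section 2 fixes the terminology. Section 3 treats the Lagrange identity and the characteristic function, and Section 4 the dilation $\cL$. The criterion is proved in Section 5 and the sufficiency of \eqref{growth} in Section 6. Section 7 contains examples, and Section 8 compares the results with earlier work.

\section{Basic properties of Krein spaces and dilations}

Throughout, $A$ is closed and densely defined in the complex Hilbert space $H$. Scalar products are linear in the first argument. A Krein space is a Hilbert space with an additional form $[x,y]=(Jx,y)$, where $J=J^*=J^{-1}$. Norms refer to the Hilbert structure. The adjoint $X^+$, the complement $\perp$ and the words selfadjoint and unitary refer to $[\cdot,\cdot]$. We use two standard constructions; see \cite{Gh}.
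\begin{itemize}
\item[(K1)] If the form vanishes on a closed subspace $\cN$, then $\cN^\perp/\cN$, with the quotient topology, is a Krein space.
\item[(K2)] Let $(Gx,y)$ be a bounded Hermitian form on a Hilbert space. Then $|G|^{1/2}$ preserves the form and has dense range, as a map into the Krein space $\overline{\operatorname{Ran}G}$ with $J=\operatorname{sgn}G$.
\end{itemize}
We write $\cH\supset H$ if $H$ is embedded in the Krein space $\cH$ by a bounded map $\iota$ with $\iota^+\iota=1$, and put $P_H=\iota^+$.

The next definition is phrased so that it keeps its meaning when $\rho(A)=\emptyset$. At points of $\rho(\cL)\cap\C^-$ it is \eqref{res}.

\begin{definition}
Let $\cL$ be selfadjoint in $\cH\supset H$, and let $\cN_\la=\{U\in D(\cL):(\cL-\la)U\in H\}$. We call $\cL$ a \emph{selfadjoint dilation} of $A$ if
\[
\{(P_HU,(\cL-\la)U):U\in\cN_\la\}
\]
is the graph of $A-\la$ for $\la\in\C^-$ and of $A^*-\la$ for $\la\in\C^+$. It is \emph{minimal} if the spaces $\cN_\la$, $\la\notin\R$, span a dense subspace.
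\end{definition}

\begin{definition}
A \emph{unitary dilation} of a $C_0$-semigroup $T$ on $H$ is a $C_0$-group of bounded unitary operators $\mathcal U(t)$ on a Krein space $\cH\supset H$ with $P_H\mathcal U(t)|_H=T(t)$ for $t\ge0$. It is \emph{minimal} if the spaces $\mathcal U(t)H$ span a dense subspace.
\end{definition}

Let $M_d$ denote the $d\times d$ complex matrices. For a finite block matrix $a=[a_{ts}]$ with entries in $M_d$ and operators $K(t,s)$ on $H$, put $a\circ K=[a_{ts}\otimes K(t,s)]$. If $K(t,s)=\beta_t\alpha_s$, then $a\circ K$ is $a\otimes1$ multiplied on both sides by diagonal matrices. Hence
\begin{equation}\label{schur}
\|a\circ K\|\le\|a\|\max_t\|\beta_t\|\max_s\|\alpha_s\|.
\end{equation}

\section{The Lagrange identity and the characteristic function}

\begin{definition}
\emph{Lagrange operators} for $A$ and $A^*$ are maps $\Gamma:D(A)\to E$ and $\Gamma_*:D(A^*)\to E_*$ into Krein spaces, bounded in the graph norms and with dense ranges, such that
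\[
\ip{Ah}{h'}-\ip{h}{Ah'}=i[\Gamma h,\Gamma h'],\qquad
\ip{A^*k}{k'}-\ip{k}{A^*k'}=-i[\Gamma_*k,\Gamma_*k'].
\]
The pair is \emph{matched} if for all $h\in D(A)$ and $k\in D(A^*)$
\begin{equation}\label{match}
\|\Gamma_*k\|\le C\big(\|h+k\|+\|Ah+A^*k\|+\|\Gamma h\|\big).
\end{equation}
\end{definition}

Condition \eqref{match} is imposed because an indefinite form can have inequivalent Krein space completions \cite{Gh}.

Let $\cV$ be the set of $(u,\hat u,e,e_*)\in H\oplus H\oplus E\oplus E_*$ such that
\begin{align}
\ip{\hat u}{h}&=\ip{u}{Ah}+[e,\Gamma h]&&\text{for all }h\in D(A),\tag{I}\\
\ip{\hat u}{k}&=\ip{u}{A^*k}+[e_*,\Gamma_*k]&&\text{for all }k\in D(A^*).\tag{II}
\end{align}
For quadruples $\xi=(u,\hat u,e,e_*)$ and $\eta=(v,\hat v,f,f_*)$ put
\[
\Omega(\xi,\eta)=\ip{\hat u}{v}-\ip{u}{\hat v}-i[e,f]+i[e_*,f_*].
\]
Then $\cV$ is the $\Omega$-orthogonal complement of the vectors
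\begin{equation}\label{gen}
(h,Ah,i\Gamma h,0),\qquad(k,A^*k,0,-i\Gamma_*k),
\end{equation}
and by the Lagrange identities it contains them. Since $A^{**}=A$, the elements of $\cV$ with $e_*=0$ are exactly those of the first kind in \eqref{gen}. Those with $e=0$ are exactly those of the second kind.

\begin{lemma}\label{lem:V}
\begin{enumerate}
\item $A$ has a Lagrange operator. Every Lagrange operator $\Gamma$ has a matched partner $\Gamma_*$, unique up to a unitary map of $E_*$.
\item If $E_*$ is a Hilbert space or is finite dimensional, the pair is automatically matched.
\item For a matched pair, $\cV$ equals its $\Omega$-orthogonal complement. Every solution $(u,\hat u,e)$ of \textup{(I)} extends to exactly one element of $\cV$, and the resulting map $(u,\hat u,e)\mapsto e_*$ is bounded and onto $E_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
To obtain $\Gamma$, apply (K2) to the form $-i(\ip{Ah}{h'}-\ip{h}{Ah'})$ on $D(A)$ with the graph norm.

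Now let $\Gamma$ be given. Make $H\oplus H\oplus E$ a Krein space with the form
\[
\{(u,\hat u,e),(v,\hat v,f)\}=i\big(\ip{\hat u}{v}-\ip{u}{\hat v}\big)+[e,f].
\]
This form vanishes on the closed subspace $\cN=\{(h,Ah,i\Gamma h):h\in D(A)\}$, and $\cN^\perp$ is the set of solutions of (I). Let $\pi:\cN^\perp\to E_*^0=\cN^\perp/\cN$ be the quotient map, and put $\Gamma_*^0k=i\pi(k,A^*k,0)$. This operator satisfies the second Lagrange identity.

Its range is dense. Indeed, a vector of $\cN^\perp$ orthogonal to all $(k,A^*k,0)$ has the form $(h,Ah,e)$. Then (I) forces $e=i\Gamma h$, so the vector lies in $\cN$.

The infimum over $h$ of the bracket in \eqref{match} is equivalent to the quotient norm $\|\Gamma_*^0k\|$. In particular $\Gamma_*^0$ is matched with $\Gamma$. For any other Lagrange operator $\Gamma_*$, the map $W:\Gamma_*^0k\mapsto\Gamma_*k$ is well defined, injective and form preserving, because both ranges are dense. Condition \eqref{match} says precisely that $W$ is bounded. In that case its closure satisfies $W^+W=1$ and has dense range, so it is unitary. This proves (1).

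If $E_*$ is a Hilbert space, so is $E_*^0$, and $W$ is isometric. If $\dim E_*<\infty$, then $W$ has a finite dimensional domain. This proves (2).

For (3) we may take $\Gamma_*=\Gamma_*^0$. For $\xi\in\cN^\perp$, condition (II) reads $[e_*-\pi\xi,\Gamma_*k]=0$ for all $k$. Thus $\cV$ is the graph of $\pi$, and $\Omega$ vanishes on it. Conversely, a vector orthogonal to $\cV$ is orthogonal to \eqref{gen} and so belongs to $\cV$.
\end{proof}

From now on the pair is matched. For $z\in\rho(A^*)$ put $G(z)=(\Gamma(A-\bar z)^{-1})^+$. When $\hat u=zu$, condition (I) is equivalent to $u=-G(z)e$. By Lemma \ref{lem:V} there is therefore a bounded operator $S(z):E\to E_*$, analytic in $z$, such that
\begin{equation}\label{Sdef}
(-G(z)e,\,-zG(z)e,\,e,\,S(z)e)\in\cV .
\end{equation}
Adding the two vectors \eqref{gen} with $k=-(A^*-z)^{-1}(A-z)h$ shows that
\[
S(z)\Gamma h=\Gamma_*(A^*-z)^{-1}(A-z)h .
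\]
So $S$ is the \v Straus characteristic function \cite{St}.

Since $\Omega$ vanishes on $\cV$, pairing \eqref{Sdef} with another element of $\cV$ gives two identities. First, for $z,z'\in\C^+\cap\rho(A^*)$,
\begin{equation}\label{kernel}
\ip{G(z)e}{G(z')f}=\frac{i}{z-\overline{z'}}\big([e,f]-[S(z)e,S(z')f]\big).
\end{equation}
Second, if $\la\in\rho(A)$ and $(u,\la u+w,e,e_*)\in\cV$, then
\begin{equation}\label{out}
e=i\Gamma(A-\la)^{-1}w+S(\bar\la)^+e_* .
\end{equation}

\section{Definition and properties of the dilation}

Let $\cH$ be the Krein space $L^2(\R^-,E_*)\oplus H\oplus L^2(\R^+,E)$.

\begin{definition}
$D(\cL)$ consists of the $U=(v_-,u,v_+)\in\cH$ such that $v_\pm\in H^1$ and $(u,\hat u,v_+(0),v_-(0))\in\cV$ for some $\hat u\in H$. By (I), $\hat u$ is unique, and we set
\[
\cL U=(iv_-',\,\hat u,\,iv_+').
\]
\end{definition}

\begin{theorem}\label{thm:dil}
For every closed densely defined $A$ and every matched pair, $\cL$ is a minimal selfadjoint dilation of $A$. Moreover,
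\[
\rho(\cL)\cap\C^-=\rho(A)\cap\C^-,\qquad\rho(\cL)\cap\C^+=\rho(A^*)\cap\C^+ .
\]
In particular, \eqref{res} holds at every $\la\in\rho(A)\cap\C^-$.
\end{theorem}

\begin{proof}
Integration by parts shows that $[\cL U,\tilde U]-[U,\cL\tilde U]$ is the value of $\Omega$ on the two associated quadruples. Hence $\cL$ is symmetric.

Conversely, let $\tilde U=(\tilde v_-,\tilde u,\tilde v_+)$ and $W=(f,w,g)$ satisfy $[\cL U,\tilde U]=[U,W]$ for all $U\in D(\cL)$. Testing with $u=0$ and $v_\pm\in H^1_0$ gives $\tilde v_\pm\in H^1$, $f=i\tilde v_-'$ and $g=i\tilde v_+'$. Then $(\tilde u,w,\tilde v_+(0),\tilde v_-(0))$ is $\Omega$-orthogonal to $\cV$, so it lies in $\cV$. Thus $\tilde U\in D(\cL)$ and $W=\cL\tilde U$. The case $\tilde U=0$ shows that $D(\cL)$ is dense, and so $\cL$ is selfadjoint.

Let $\la\in\C^-$ and consider the equation $(\cL-\la)U=(f,w,g)$. Its outer components are equivalent to
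\begin{equation}\label{chan}
\begin{split}
v_-(x)&=-i\int_{-\infty}^xe^{i\la(t-x)}f(t)\,dt,\\
v_+(x)&=e^{-i\la x}v_+(0)-i\int_0^xe^{i\la(t-x)}g(t)\,dt .
\end{split}
\end{equation}
Choose $(u_0,\hat u_0,e_0,v_-(0))\in\cV$. Every element of $\cV$ with the same last entry differs from it by some $(h,Ah,i\Gamma h,0)$. The solutions $U$ therefore correspond bijectively to the solutions of
\[
(A-\la)h=w-\hat u_0+\la u_0 .
\]
Hence $\cL-\la$ is bijective if and only if $A-\la$ is. The statement for $\C^+$ follows by taking adjoints.

For $f=g=0$ we obtain the first of the following formulae, and the second is proved in the same way:
\begin{align*}
\cN_\la&=\{(0,\,h,\,ie^{-i\la x}\Gamma h):h\in D(A)\},&&\la\in\C^-,\\
\cN_\la&=\{(-ie^{-i\la x}\Gamma_*k,\,k,\,0):k\in D(A^*)\},&&\la\in\C^+.
\end{align*}
On these spaces $\cL-\la$ takes the values $(A-\la)h$ and $(A^*-\la)k$. This is the dilation property.

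Finally, let $(f,w,g)$ be orthogonal to every $\cN_\la$. Then
\[
\ip hw+i\int_0^\infty e^{-i\la x}[\Gamma h,g(x)]\,dx=0\qquad(\la\in\C^-,\ h\in D(A)).
\]
Letting $\la\to-i\infty$ gives $w=0$. Uniqueness of Laplace transforms and the density of $\operatorname{Ran}\Gamma$ then give $g=0$. The upper half-plane gives $f=0$.
\end{proof}

A selfadjoint operator in a Krein space need not generate a group. For $\cL$ the characteristic function decides this, and we do not have to assume that $iA$ is a generator.

\begin{theorem}\label{thm:group}
The operator $i\cL$ generates a $C_0$-group if and only if, for some $\omega\ge0$, the half-plane $\{\Im z>\omega\}$ lies in $\rho(A^*)$ and $S$ is bounded there. In that case $iA$ generates a $C_0$-semigroup and $e^{it\cL}$ is a unitary dilation of it.
\end{theorem}

\begin{proof}
Suppose that the group exists. For large $y=-\Im\la$ we have $\la\in\rho(A)$ and $\|(\cL-\la)^{-1}\|\le C/y$. Apply the resolvent to $(f,0,0)$ with $f(x)=e^{-i\bar\la x}e_*$. By \eqref{chan} and \eqref{out},
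\[
\|f\|=(2y)^{-1/2}\|e_*\|,\qquad\|v_+\|=(2y)^{-3/2}\|S(\bar\la)^+e_*\| .
\]
Hence $\|S(\bar\la)\|\le2C$.

Conversely, let $\|S(z)\|\le M$ for $\Im z>\omega$. For finitely many $z_j$ in this half-plane put $\phi(t)=\sum e^{iz_jt}e_j$ and $\psi(t)=\sum e^{iz_jt}S(z_j)e_j$. On $L^2(\R^+,e^{2\omega t}dt)$, the map $\phi\mapsto\psi$ is adjoint to a Hardy space multiplication operator of norm at most $M$. So \eqref{kernel} gives
\[
\Big\|\sum G(z_j)e_j\Big\|^2=\int_0^\infty\big([\phi,\phi]-[\psi,\psi]\big)dt\le(1+M^2)\int_0^\infty e^{2\omega t}\|\phi\|^2dt .
\]
By duality, $w\mapsto\Gamma(A-\la)^{-1}w$ is bounded from $H$ to the $E$-valued Hardy space $H^2$ of $\{\Im\la<-\omega\}$.

Put $B=i\cL-\omega$ and $QU=\sqrt2\,v_+(0)$. By \eqref{chan}, \eqref{out} and the Paley--Wiener theorem, there is a bounded operator $\Psi:\cH\to L^2(\R^+,E)$ such that $\Psi W$ has Laplace transform $Q(\mu-B)^{-1}W$, $\Re\mu>0$. For $U\in D(\cL)$, comparison of Laplace transforms gives $\Psi U(t)=QU+\int_0^t\Psi BU$. In the Hilbert scalar products, therefore,
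\[
2\Re(\Psi BU,\Psi U)=-\|QU\|^2 .
\]
Also, since $\Omega$ vanishes on $\cV$,
\[
2\Re(i\cL U,U)=\|v_+(0)\|^2-[v_+(0),v_+(0)]-\|v_-(0)\|^2+[v_-(0),v_-(0)]\le\|QU\|^2 .
\]
By the Lumer--Phillips theorem, $B$ generates a contraction semigroup for the equivalent norm $(\|U\|^2+\|\Psi U\|^2)^{1/2}$. So $i\cL$ generates a $C_0$-semigroup. Its Krein space adjoint is generated by $-i\cL$, and the two form a unitary group.

By Theorem \ref{thm:dil}, the compression of this group to $H$ has Laplace transform $(\mu-iA)^{-1}$ for large $\mu$. It is therefore the semigroup generated by $iA$ \cite[Theorem 3.1.7]{ABHN}.
\end{proof}

\section{A criterion for the existence of a unitary dilation}

We now allow dilations of any form. Let $T$ be a $C_0$-semigroup on $H$, and put
\[
F(t)=T(t),\quad F(-t)=T(t)^*\quad(t\ge0),\qquad\hat\varphi(x)=\int\varphi(t)e^{itx}dt .
\]

\begin{theorem}\label{thm:crit}
The following are equivalent.
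\begin{enumerate}
\item[(a)] $T$ has a unitary dilation.
\item[(b)] $T$ has a minimal unitary dilation.
\item[(c)] There are $\delta,C>0$ such that, for all $d$ and all $\varphi\in L^1((-\delta,\delta),M_d)$,
\begin{equation}\label{crit}
\Big\|\int_{-\delta}^\delta\varphi(t)\otimes F(t)\,dt\Big\|\le C\sup_{x\in\R}\|\hat\varphi(x)\| .
\end{equation}
\item[(d)] There are $\theta,C>0$ such that, for infinitely many $n$, the kernel
\[
F_n(t,s)=F((t-s)\theta/n),\qquad s,t\in\{0,\dots,n-1\},
\]
satisfies $\|a\circ F_n\|\le C\|a\|$ for all block matrices $a$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(d). Apply \eqref{schur} to $F_n(t,s)=P_H\mathcal U(t\theta/n)\cdot\mathcal U(-s\theta/n)|_H$.

For the next two steps, given a bounded strongly continuous $K:\R\to B(H)$, let $\|K\|_{cb}$ be the best constant in $\|\int\varphi\otimes K\|\le C\|\hat\varphi\|_\infty$, over all $d$ and $\varphi\in L^1(\R,M_d)$. It is invariant under translations and under $K(t)\mapsto K(-t)^*$. For scalar $\psi\in H^1(\R)$ we have $\hat\psi\in L^1$ and
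\begin{equation}\label{cut}
\|\widehat{\psi\varphi}\|_\infty\le C\|\psi\|_{H^1}\|\hat\varphi\|_\infty .
\end{equation}

(d)$\Rightarrow$(c). Let $\varphi\in C_c^\infty(\R,M_d)$, $h=\theta/n$ and $a_{ts}=h\varphi((t-s)h)$. By Poisson summation, $\|a\|\le\|\hat\varphi\|_\infty+o(1)$ as $n\to\infty$. The compression of $a\circ F_n$ to constant vectors is a Riemann sum for $\int\Lambda\varphi\otimes F$, where $\Lambda(t)=(1-|t|/\theta)_+$. Hence $\|\Lambda F\|_{cb}<\infty$. Taking $\psi=1/\Lambda$ on $[-\theta/2,\theta/2]$ in \eqref{cut} gives (c) with $\delta=\theta/2$.

(c)$\Rightarrow$(a). Choose $\omega>0$ larger than the growth bound of $T$, and let $K(t)=F(t)/\cosh\omega t$. Take a smooth partition of unity $\chi_k(t)=\chi(t-k\delta/2)$, $k\in\mathbb Z$, with $\chi$ supported in $(-\delta/2,\delta/2)$.

For $k\ge1$ and $r_k=(k-1)\delta/2$, we have $F(t)=T(r_k)F(t-r_k)$ and $0<t-r_k<\delta$ on the support of $\chi_k$. So \eqref{crit} and \eqref{cut} give
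\[
\|\chi_kK\|_{cb}\le Ce^{-\omega r_k}\|T(r_k)\| .
\]
These bounds are summable. Negative $k$ are symmetric, and $k=0$ is covered by \eqref{crit} and \eqref{cut}. Hence $\hat\varphi\mapsto\int\varphi K$ extends to a completely bounded map on $C_0(\R)$.

By the Wittstock--Paulsen factorisation theorem, such a map has the form $f\mapsto b_1^*\pi(f)b_2$, with $\pi$ a $*$-representation and $b_1,b_2$ bounded \cite[Theorem 8.4]{Pa}. Thus $K(t)=b_1^*e^{itX}b_2$, where $X$ is selfadjoint in a Hilbert space $\mathcal K$. Since $K(t)=K(-t)^*$, also $K(t)=b_2^*e^{itX}b_1$.

Let $J_0$ interchange the summands of $\mathcal K\oplus\mathcal K$, and put $bw=2^{-1/2}(b_1w,b_2w)$. On $(\mathcal K\oplus\mathcal K)\otimes\C^2$ define
\[
J=J_0\otimes\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\mathcal U(t)=(e^{itX}\oplus e^{itX})\otimes\begin{pmatrix}\cosh\omega t&\sinh\omega t\\ \sinh\omega t&\cosh\omega t\end{pmatrix},
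\]
and $\iota w=bw\otimes(1,0)$. Then $\mathcal U$ is a unitary $C_0$-group and $\iota^+\mathcal U(t)\iota=K(t)\cosh\omega t=F(t)$.

(a)$\Rightarrow$(b). Restrict $\mathcal U$ to the closed span of the spaces $\mathcal U(t)H$, and write the form there as $(Gx,y)$. Then $G\mathcal U(t)=\mathcal U(-t)^*G$, so
\[
(\mathcal U(t)^*|G|\mathcal U(t))^2\le\|\mathcal U(t)\|^2\,\mathcal U(t)^*G^2\mathcal U(t)\le\|\mathcal U(t)\|^2\|\mathcal U(-t)\|^2G^2 .
\]
As the square root is operator monotone, $\mathcal U(t)$ is bounded for the seminorm $\||G|^{1/2}x\|$, locally uniformly in $t$. It therefore induces a minimal unitary dilation in the space given by (K2). The implication (b)$\Rightarrow$(a) is trivial.
\end{proof}

\section{Almost contractive semigroups}

\begin{theorem}\label{thm:main}
If a $C_0$-semigroup $T$ on $H$ satisfies \eqref{growth} with some $p>2$, then it has a minimal unitary dilation in a Krein space.
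\end{theorem}

We shall verify condition (d) of Theorem \ref{thm:crit}. For a contraction semigroup, $F_n$ factorises through the energy lost in successive time steps. We imitate this factorisation on a dyadic tree, supplying the missing energy at each scale, and then estimate the error.

\subsection{Triangular truncation}
Here $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the trace and Hilbert--Schmidt norms.

\begin{lemma}\label{lem:log}
Let $p_1,\dots,p_n$ be orthogonal projections with sum $1$ in a finite dimensional Hilbert space, and let $\Delta a=\sum_{s<t}p_tap_s$. Suppose that a linear functional $\ell$ on the range of $\Delta$ satisfies
\[
|\ell(g)|\le\alpha\|g\|\quad\text{and}\quad|\ell(g)|\le\beta\max_t\|p_tg\| ,
\]
where $\alpha,\beta>0$. Then $|\ell(\Delta a)|\le C\alpha\log(2+\beta/\alpha)\|a\|$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
Normalise $\alpha=1$ and write $\ell(g)=\tr(gY^*)$ with $Y=\Delta Y$. We must bound $\|Y\|_1$. By the Hahn--Banach theorem, $Y=\Delta(VW)$ with $\|V\|_2,\|W\|_2\le1$.

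Let $m_t=(p_tYY^*p_t)^{1/2}$. Inverses below are taken on ranges. Testing $\ell$ on $\sum_tm_t^{-1}p_tY$ gives $\sum\tr m_t\le\beta$. Put
\[
d_t=p_tVV^*p_t+m_t/\beta,\qquad d=\sum_td_t,\qquad x_t=d_t^{-1/2}p_tV .
\]
Then $\tr d\le2$ and $\|x_t\|\le1$. For $1\le\mu\le\infty$ and $s<t$ define
\begin{gather*}
\Pi_\mu(t,s)=(1-x_{t-1}^*x_{t-1}/\mu)\cdots(1-x_{s+1}^*x_{s+1}/\mu),\\
Y_\mu=\sum_{s<t}x_t\Pi_\mu(t,s)Wp_s,\qquad Z_\mu=\sum_{s<t}x_t\Pi_\mu(t,s)x_s^* .
\end{gather*}
We have $Y=d^{1/2}Y_\infty$. Since $m_t\le\beta d_t$, also $\|Y_\infty\|_2^2=\sum\|d_t^{-1/2}m_t\|_2^2\le\beta^2$.

For finite $\mu$, the inequality $\|(1-x_t^*x_t/\mu)y\|^2\le\|y\|^2-\|x_ty\|^2/\mu$ telescopes to
\[
\sum_{t:\,t>s}\|x_t\Pi_\mu(t,s)y\|^2\le\mu\|y\|^2,\qquad
\sum_{s:\,s<t}\|x_s\Pi_\mu(t,s)^*y\|^2\le\mu\|y\|^2 .
\]
Hence $\|Y_\mu\|_2^2\le\mu$ and $\|p_tZ_\mu\|^2\le\mu$, so that $\|d^{1/2}Z_\mu\|_2^2\le2\mu$. Replacing the factors of $\Pi_\mu$ one at a time gives
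\[
Y_{\mu'}-Y_\mu=(1/\mu-1/\mu')Z_\mu Y_{\mu'} .
\]
Consequently
\[
\|d^{1/2}Y_1\|_1\le\sqrt2,\quad\|d^{1/2}(Y_{2\mu}-Y_\mu)\|_1\le1,\quad\|d^{1/2}(Y_\infty-Y_\mu)\|_1\le\beta\sqrt{2/\mu}.
\]
If $k\ge0$ is the least integer with $2^k\ge\beta^2$, these add up to $\|Y\|_1\le k+2\sqrt2$.
\end{proof}

\subsection{A dyadic decomposition}
Put $\theta=2^{-j_0}$ and $\eps_j=C_0(j+j_0)^{-p}$ for $j\ge0$. By \eqref{growth}, for a suitable $C_0$ and all large $j_0$,
\begin{equation}\label{eps}
\|T(t)\|^2\le1+\eps_j\ \ (0\le t\le2^{-j}\theta),\qquad\eps_j\le\tfrac32\eps_{j+1},\qquad\sum_j\eps_j\le c .
\end{equation}
Here $c\le1$ is a small absolute constant, fixed in Lemma \ref{lem:est}.

Let $N$ be a power of two, $n=2^N$ and $\tau=T(\theta/n)$. Then $\|\tau^k\|^2\le2$ for $0\le k\le n$. The letters $s,t$ now denote integers in $[0,n)$.

A dyadic interval $I\subset[0,n)$ of level $j$ has length $2^{N-j}$, left end $a_I$, and left and right halves $I^-,I^+$. The one of level $j$ containing $t$ is $I_j(t)=[t_j,t^j)$. For $s<t$, let $\nu(s,t)$ be the largest $j$ with $I_j(s)=I_j(t)$. Thus $s<t_j$ exactly when $j>\nu(s,t)$.

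Write $|X|^2=X^*X$ and $\tau_j=\tau^{2^{N-j}}$. Define nonnegative operators by
\[
\zeta_j^2=1-(1-\eps_j)|\tau_j|^2,\qquad\sigma_j^2=\eps_{j+1}|\tau_{j+1}|^2-(\eps_j-\eps_{j+1})|\tau_j|^2 .
\]
Both right hand sides are nonnegative, by \eqref{eps} and $|\tau_j|^2\le2|\tau_{j+1}|^2$. Moreover $\sigma_j^2\le2\eps_j$, and
\[
\zeta_{j+1}^2+\tau_{j+1}^*\zeta_{j+1}^2\tau_{j+1}=\zeta_j^2+\sigma_j^2 .
\]
So there is an isometry $V_j:H\oplus H\to H\oplus(H\oplus H\oplus H)$ with
\[
V_j(\zeta_{j+1}w,\zeta_{j+1}\tau_{j+1}w)=(\zeta_jw,\sigma_jw,0,0).
\]
The last two components receive the orthogonal complement of the vectors on the left.

Form a Hilbert sum of two copies of $H$, with inclusions $\iota_\infty$ and $\iota_{[0,n)}$, and of one copy of $H\oplus H\oplus H$, with inclusion $\tilde\rho_I$, for each $I$ of level $j<N$. Let $\rho_Iw=\tilde\rho_I(w,0,0)$. Define isometries $\iota_I$ recursively by the identity of row operators
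\[
(\iota_{I^-},\iota_{I^+})=(\iota_I,\tilde\rho_I)V_j .
\]
By induction, $\iota_I$ and $\iota_{I'}$ have orthogonal ranges whenever $I\cap I'=\emptyset$. By construction,
\[
\iota_I\zeta_j+\rho_I\sigma_j=\iota_{I^-}\zeta_{j+1}+\iota_{I^+}\zeta_{j+1}\tau_{j+1}.
\]
Write $\iota_j(t),\rho_j(t)$ for the maps belonging to $I_j(t)$, and $\zeta_I=\zeta_j$ if $I$ has level $j$. Iteration gives, for $m\le m'\le N$,
\begin{equation}\label{refine}
\iota_m(t)\zeta_m+\sum_{m\le j<m'}\rho_j(t)\sigma_j\tau^{t_j-t_m}=\sum_I\iota_I\zeta_I\tau^{a_I-t_m}.
\end{equation}
The last sum runs over the partition of $I_m(t)$ into $I_{m'}(t)$ and the siblings of the intervals $I_j(t)$, $m<j\le m'$.

For $j<N$, let $\chi_j(t)$ be $1$ if $t\in I_j(t)^-$ and $0$ otherwise. Let $\cD_t$ be the partition of $[t,n)$ into $[t,t+1)$ and the intervals $I_j(t)^+$ with $\chi_j(t)=1$. Put
\begin{gather*}
\Xi_t=\iota_\infty\tau^{n-t}+\sum_{I\in\cD_t}\iota_I\zeta_I\tau^{a_I-t},\qquad
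\Upsilon_t=\sum_{j<N}\chi_j(t)\sqrt{\eps_{j+1}}\,\rho_j(t)\tau^{t^j-t},\\
P(t,s)=\Xi_t^*\Xi_s-\Upsilon_t^*\Upsilon_s .
\end{gather*}
The errors will be expressed through $\gamma_N(t)=-\eps_N|\tau|^2$ and
\[
\gamma_j(t)=\Xi_t^*\rho_j(t)\sigma_j-\chi_j(t)\eps_{j+1}|\tau^{t^j-t}|^2\tau^{t-t_j}\qquad(j<N).
\]
Finally, let $e_m(t)=\sum_{j=m}^N\gamma_j(t)\tau^{t_j-t_m}$.

\begin{lemma}\label{lem:dec}
We have $\|\Xi_t\|^2\le5$, $\|\Upsilon_t\|^2\le2$ and $P(t,t)=1+\eps_N|\tau|^2$. For $s<t$,
\begin{equation}\label{dec}
\tau^{t-s}=P(t,s)+\cE(t,s),\qquad\cE(t,s)=\sum_{j>\nu(s,t)}\gamma_j(t)\tau^{t_j-s}.
\end{equation}
Moreover, with absolute constants,
\begin{equation}\label{gam}
\Big\|\sum_j\gamma_j(t)x_j\Big\|^2\le C\sum_j\eps_j\|x_j\|^2,\qquad
\|e_m(t)x\|\le C\big(\|\zeta_mx\|+\sqrt{\eps_m}\|x\|\big).
\end{equation}
These bounds also hold for vectors in $\C^d\otimes H$.
\end{lemma}

\begin{proof}
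If $[a,b)$ has level $j$ and $s,t\le a$, then
\begin{equation}\label{tel}
(\tau^{a-t})^*\zeta_j^2\tau^{a-s}=(\tau^{a-t})^*\tau^{a-s}-(\tau^{b-t})^*\tau^{b-s}+\eps_j(\tau^{b-t})^*\tau^{b-s}.
\end{equation}
Summing over $\cD_t$ with $s=t$ gives the first three assertions.

Now apply $\Xi_t^*$ to \eqref{refine} with $m'=N$. The intervals to the left of $t$ contribute nothing, and the others are the members of $\cD_t$ inside $I_m(t)$. Summing their contributions by \eqref{tel}, we find
\begin{equation}\label{em}
e_m(t)=\big(1-|\tau^{t^m-t}|^2\big)\tau^{t-t_m}-\Xi_t^*\iota_m(t)\zeta_m .
\end{equation}

Let $s<t$ and $m=\nu(s,t)+1$. Then $\cD_s$ consists of intervals to the left of $t_m$, of $I_m(t)$, and of the members of $\cD_t$ to the right of $t^m$. Apply \eqref{tel} to the last group. Its $\eps$-terms add up to $\Upsilon_t^*\Upsilon_s$, and so
\[
P(t,s)=\Xi_t^*\iota_m(t)\zeta_m\tau^{t_m-s}+(\tau^{t^m-t})^*\tau^{t^m-s}.
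\]
By \eqref{em}, $\tau^{t-s}-P(t,s)=e_m(t)\tau^{t_m-s}$. This is \eqref{dec}.

The first bound in \eqref{gam} follows from the orthogonality of the ranges of the $\rho_j(t)$ and from $(\sum\eps_j\|x_j\|)^2\le\sum\eps_j\|x_j\|^2$. For the second, let $D=1+\eps_m-|\tau^{t^m-t}|^2$ and $x'=\tau^{t-t_m}x$. By \eqref{eps} we have $0\le D\le2$, and hence
\[
\|Dx'\|^2\le2\ip{Dx'}{x'}\le2\big((1+\eps_m)^2\|x\|^2-\|\tau_mx\|^2\big)\le2\|\zeta_mx\|^2+6\eps_m\|x\|^2 .
\]
Insert this in \eqref{em}. None of these arguments is affected by tensoring with $\C^d$.
\end{proof}

\subsection{Estimates for the error}
For a range of levels $B=[m,m')\subset[0,N)$, let $\cT_B$ be the space of block matrices $g$ with entries in $M_d$ such that $g_{ts}=0$ unless $s<t$ and $\nu(s,t)\in B$. Let $p_I$ be the projection onto the indices in $I$, and put
\[
\|g\|_{(j)}=\max\{\|p_Ig\|:I\text{ of level }j\}.
\]
This seminorm decreases as $j$ increases.

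\begin{lemma}\label{lem:est}
If $c$ in \eqref{eps} is small enough, then for $g\in\cT_B$, $B=[m,m')$,
\begin{align}
\|g\circ\cE\|&\le C\Big(\sum_{j>m}\eps_j\Big)^{1/2}\|g\|,\label{e1}\\
\|g\circ\cE\|&\le C\|g\|_{(m')}+C\sqrt{|B|\eps_m}\,\|g\| ,\label{e2}
\end{align}
where $|B|=m'-m$. The constants are absolute.
\end{lemma}

\begin{proof}
Let $\kappa$ be the supremum of $\|g\circ F_n\|$ over all $d$ and all strictly lower triangular $g$ with $\|g\|\le1$. It is finite, being at most $2n$.

For a unit vector $w=(w_s)$ with $w_s\in\C^d\otimes H$, put
\[
y_j(t)=\sum_{s<t_j}(g_{ts}\otimes\tau^{t_j-s})w_s .
\]
The matrix $[g_{ts}1_{s<t_j}]$ is $g$ minus its block diagonal at level $j$, so its norm is at most $2\|g\|$. For each $I$ of level $j$, stack its rows $t\in I$ into a single row with index $a_I$, and pad with zeros. The result is strictly lower triangular, so $\|y_j\|\le2\kappa\|g\|$ in the $\ell^2$ norm over $t$.

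By \eqref{dec}, $((g\circ\cE)w)(t)=\sum_j\gamma_j(t)y_j(t)$, and $y_j=0$ for $j\le m$. Thus \eqref{gam} gives \eqref{e1} with $C\kappa$ in place of $C$. Taking $B=[0,N)$, and applying \eqref{schur} to $P$, we get
\[
\kappa\le7+C\kappa\sqrt c .
\]
Fix $c$ with $C\sqrt c\le1/2$. Then $\kappa\le14$, and \eqref{e1} follows.

For $j\ge m'$ we have $y_j(t)=\tau^{t_j-t_{m'}}y_{m'}(t)$. Therefore
\[
((g\circ\cE)w)(t)=\sum_{m<j<m'}\gamma_j(t)y_j(t)+e_{m'}(t)y_{m'}(t).
\]
By \eqref{gam}, the norm of this vector is at most $C\sqrt{|B|\eps_m}\|g\|+C\|\zeta_{m'}y_{m'}\|$.

To bound the last term, let $g_{ts}\ne0$ and $I=I_{m'}(t)$. Use \eqref{refine} from level $\nu(s,t)+1$ to level $m'$, and apply $\iota_I^*$. Since $I_{\nu(s,t)+1}(t)\in\cD_s$, this gives
\[
\zeta_{m'}\tau^{t_{m'}-s}=\iota_I^*\Xi_s+\sum_{\nu(s,t)<j<m'}\iota_I^*\rho_j(t)\sigma_j\tau^{t_j-s}.
\]
Hence
\[
\zeta_{m'}y_{m'}(t)=\sum_s(g_{ts}\otimes\iota_I^*\Xi_s)w_s+\sum_{m<j<m'}\iota_I^*\rho_j(t)\sigma_jy_j(t).
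\]
The second sum again has $\ell^2$ norm at most $C\sqrt{|B|\eps_m}\|g\|$. The squared $\ell^2$ norm of the first is at most
\[
\sum_{I\text{ of level }m'}\|p_Ig\|^2\sum_s\|\iota_I^*\Xi_sw_s\|^2\le5\|g\|_{(m')}^2 ,
\]
because these $\iota_I$ have orthogonal ranges. This proves \eqref{e2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Constants may now depend on $T$, but not on $N$ or $d$. Let $\|a\|\le1$, and let $\Delta a$ be its strictly lower triangular part. By Lemma \ref{lem:dec},
\[
a\circ F_n=a\circ P+(\Delta a)\circ\cE+\big((\Delta(a^*))\circ\cE\big)^*-\eps_N\operatorname{diag}(a)\otimes|\tau|^2 .
\]
The first and last terms are uniformly bounded. So it suffices to bound $\ell(\Delta a)$, where $\ell(g)=\ip{(g\circ\cE)w}{v}$ and $v,w$ are unit vectors.

Let $a_B$ denote the part of $a$ belonging to $\cT_B$. If $|B|=1$, then $a_B$ is a direct sum of corners of $a$, so $\|a_B\|\le1$. In particular $|\ell(a_{[0,1)})|\le C$ by \eqref{e1}.

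Fix $M\in\{1,2,4,\dots,N/2\}$. Let $B=[m,m')$ run over the ranges obtained from $[M,2M)$ by repeated bisection, including $[M,2M)$ itself. By \eqref{e2} and the Hahn--Banach theorem, there is a linear functional $\ell_B$ on $\cT_B$ with
\[
|\ell_B(g)|\le C\sqrt{|B|\eps_M}\,\|g\|,\qquad|(\ell-\ell_B)(g)|\le C\|g\|_{(m')} .
\]
Let $\ell_B'$ be the functional belonging to the parent of $B$, and let $\ell_B'=\ell$ for $B=[M,2M)$. On $\cT_B$ we then have
\[
|(\ell_B'-\ell_B)(g)|\le C\sqrt{|B|\eps_M}\,\|g\|,\qquad|(\ell_B'-\ell_B)(g)|\le C\|g\|_{(m')} .
\]
The second bound uses the monotonicity of $\|g\|_{(j)}$. For $B=[M,2M)$, the first uses \eqref{e1} and $\sum_{j>M}\eps_j\le CM\eps_M$.

Take the projections $p_I$ of level $m'$ in Lemma \ref{lem:log}. Passing to the block diagonal at level $m$ maps the corresponding strictly triangular matrices onto $\cT_B$. It increases neither $\|g\|$ nor $\|g\|_{(m')}$, and it sends the triangular truncation of $a$ to $a_B$. Applying the lemma to $\ell_B'-\ell_B$ composed with this map, we obtain
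\[
|(\ell_B'-\ell_B)(a_B)|\le C\sqrt{|B|\eps_M}\,\log(2M).
\]
Now
\[
\ell(a_{[M,2M)})=\sum_B(\ell_B'-\ell_B)(a_B)+\sum_{|B|=1}\ell_B(a_B),\qquad\sum_B\sqrt{|B|}\le4M .
\]
Hence
\[
|\ell(a_{[M,2M)})|\le CM\sqrt{\eps_M}\log(2M)\le CM^{1-p/2}\log(2M).
\]
Since $p>2$, these bounds are summable over $M=1,2,4,\dots$. Thus condition (d) of Theorem \ref{thm:crit} holds.
\end{proof}

\section{Examples}

\begin{example}[The exponent $2$ is not admissible]\label{ex:sharp}
On $\ell^2$ let $R(t)=\operatorname{diag}(e^{-\la_jt})$ with $\la_j=e^j$, and let $Yv=\sum_{j\ge1}j^{-3/2}v_j$. On $H=\C\oplus\ell^2$ put
\[
T(t)=\begin{pmatrix}1&X(t)\\0&R(t)\end{pmatrix}
=\begin{pmatrix}1&-Y\\0&1\end{pmatrix}\begin{pmatrix}1&0\\0&R(t)\end{pmatrix}\begin{pmatrix}1&Y\\0&1\end{pmatrix},
\]
where $X(t)=Y(1-R(t))$. This semigroup is similar to a selfadjoint contraction semigroup, so it is bounded and holomorphic. We claim that it satisfies \eqref{growth} with $p=2$ and has no unitary dilation.

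Let $\beta=\sum j^{-3}(1-e^{-\la_jt})$. Splitting the sum at $j=|\log t|/2$ shows that $\beta\le C|\log t|^{-2}$ for small $t$. By the Cauchy--Schwarz inequality, $|X(t)v|^2\le\beta(\|v\|^2-\|R(t)v\|^2)$. Hence
\begin{align*}
\|T(t)(z,v)\|^2&\le(1+\beta)\big(|z|^2+\beta^{-1}|X(t)v|^2\big)+\|R(t)v\|^2\\
&\le(1+\beta)(|z|^2+\|v\|^2).
\end{align*}
This proves \eqref{growth} with $p=2$.

Given $\delta>0$, let $\varphi_r(t)=t^{-1}1_{\{r<|t|<\delta\}}$. The functions $\hat\varphi_r(x)=2i\int_r^\delta t^{-1}\sin(tx)\,dt$ are bounded uniformly in $r$. The upper right entry of $\int\varphi_rF=\int_r^\delta(T(t)-T(t)^*)\,dt/t$ is the row
\[
\Big(j^{-3/2}\int_r^\delta(1-e^{-\la_jt})\frac{dt}t\Big)_{j\ge1}.
\]
As $r\downarrow0$, the $j$th integral increases to a limit which is at least $(j+\log\delta)/2$. Since $\sum j^{-3}j^2=\infty$, the norm of the row tends to infinity. So \eqref{crit} fails, already with $d=1$.
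\end{example}

\begin{example}[Empty resolvent set]
Let $A=i\,d/dx$ on $H^1(0,1)$, so that every complex number is an eigenvalue. Take $\Gamma u=(u(1),u(0))$ in $E=\C^2$ with $[e,e]=|e_1|^2-|e_2|^2$, and $E_*=\{0\}$. Theorem \ref{thm:dil} gives the minimal selfadjoint dilation $\cL(u,v_+)=(iu',iv_+')$, defined on the $H^1$ functions with $v_+(0)=i(u(1),u(0))$.
\end{example}

\begin{example}[An amplifying boundary condition]
Restrict the previous operator by $u(0)=\alpha u(1)$, where $|\alpha|>1$. Take $\Gamma u=u(1)$ and $\Gamma_*k=k(0)$, with $E=E_*=\C$ and $[e,e]=(1-|\alpha|^2)|e|^2$. Then
\[
S(z)=\frac{\alpha-e^{iz}}{1-\bar\alpha e^{iz}},
\]
which is bounded for $\Im z>1+\log|\alpha|$. By Theorem \ref{thm:group}, $e^{it\cL}$ is a unitary dilation. Here $\|e^{itA}\|=|\alpha|$ for $0<t\le1$, so \eqref{growth} is not a necessary condition.
\end{example}

\section{Discussion}

\subsection{Comparison with the dissipative construction}
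If $A$ is maximal dissipative, then $E$ and $E_*$ are Hilbert spaces, and every pair is matched by Lemma \ref{lem:V}. The middle component of the dilation is given in \cite[Definition 5.6 and Lemma 5.7]{BMNW} by two equal expressions. Pairing them with $h\in D(A)$ and $k\in D(A^*)$ gives (I) and (II). That dilation is therefore a restriction of $\cL$, and the two coincide because both are selfadjoint. The regularisation parameters of \cite{BMNW} are what require points of $\rho(A)$, and the weak form (I), (II) avoids them.

\subsection{Comparison with earlier indefinite dilations}
Arocena's theorem, in the form quoted in \cite[Section 2.3]{Ma}, characterises dilations through the existence of an auxiliary majorant kernel. Condition \eqref{crit} involves only $T$, on an arbitrarily short time interval. Theorem \ref{thm:main} contains the existence statements of \cite{Da2}, \cite{Mc} and \cite[Theorem 3.4]{Ma}.

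Theorem 3.5 of \cite{Ma} asserts that a holomorphic semigroup which is quasi-contractive in some equivalent scalar product has a unitary dilation containing $H$ with its original scalar product. Example \ref{ex:sharp} satisfies the hypotheses, so this assertion is incorrect as stated. Having a unitary dilation is not invariant under similarity.

Several of our tools adapt known ideas. The space $\cV$ is a unitary relation of the kind used for boundary relations in \cite{DHMS}. Completing $\Gamma$ to a matched pair is analogous to completing a defect operator to a Julia operator \cite{DR}. Theorem \ref{thm:group} is a half-plane counterpart of the theorem of Davis and Foia\c s on bounded characteristic functions \cite{DF}. The necessity of \eqref{crit} is a case of transference \cite{CW}, and the passage to a minimal dilation is the usual lifting argument for induced Krein spaces \cite{Gh}. Lemma \ref{lem:log} is in the spirit of Matsaev's estimates for triangular truncation \cite{GK}.

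\subsection{What is not settled}
We have determined the admissible exponents in \eqref{growth}, but not the exact condition on a finer scale, such as $|\log t|^{-2}$ divided by powers of $\log|\log t|$. Also, the group in Theorem \ref{thm:main} comes from a factorisation theorem. We do not claim that it has the explicit form $e^{it\cL}$; that form is governed by Theorem \ref{thm:group}.

\end{document}
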